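\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{Corstar}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Remstar}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\CH}{CH}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}

\title[Coisotropic subvarieties under birational maps]{Coisotropic subvarieties and zero-cycles under birational maps of hyper-K\"ahler manifolds}
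\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a birational map of projective hyper-K\"ahler manifolds induces a canonical, dimension-preserving bijection between their coisotropic subvarieties, including those contained in the indeterminacy loci. We also show that the dimension of the orbit of a point under rational equivalence is invariant under $K$-equivalence. In particular, Voisin's filtration on zero-cycles is a birational invariant of projective hyper-K\"ahler manifolds of any deformation type. This answers a question of Denisi and R\'ios Ortiz. As an application, we describe the restricted base loci of all movable classes, big or not.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective hyper-K\"ahler (HK) manifold of dimension $2n$, that is, a simply connected complex projective manifold whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. A subvariety $Z\subsetneq X$ of codimension $c$ is \emph{coisotropic} if $\sigma|_Z$ has the smallest possible generic rank, namely $2n-2c$. The kernel of $\sigma|_Z$ is then a foliation of rank $c$, and $Z$ is \emph{algebraically coisotropic} if its general leaf is algebraic.

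These subvarieties arise in two ways. The first is through zero-cycles. For a point $y$ of a smooth projective variety $Y$, let $O_y$ be the set of points rationally equivalent to $y$, and put
\[
S_iY:=\{y\in Y \mid \dim O_y\geq i\}.
\]
The classes of the points of $S_iY$ generate a subgroup $S_i\CH_0(Y)$. Voisin introduced this filtration for HK manifolds as a candidate splitting of the Bloch--Beilinson filtration \cite{Voi}. She proved that a subvariety of $X$ of codimension $i$ contained in $S_iX$ is algebraically coisotropic, and conjectured that $\dim S_iX=2n-i$ for all $i\leq n$ \cite[Conjecture 0.4]{Voi}.

The second is through birational geometry. Denisi and R\'ios Ortiz proved that the irreducible components of the asymptotic base loci of a big divisor on $X$ are algebraically coisotropic. Hence so are those of the indeterminacy locus $\Ind(f)$ of a birational map $f$ of projective HK manifolds \cite{DR}. This led them to ask whether $f$ always preserves the filtration $S_\bullet$ \cite[Question 2]{DR}. The difficulty is that a component of an orbit may lie inside $\Ind(f)$, where it has no strict transform.

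Our first result provides a substitute for the strict transform. For a subvariety $Z\subsetneq X$, let $E_Z$ be the prime divisor obtained by blowing up the generic point of $Z$.

\begin{maintheorem}\label{A}
Let $f\colon X\dashrightarrow X'$ be a dominant rational map between projective HK manifolds of the same dimension, and let $Z\subsetneq X$ be a coisotropic subvariety.
\begin{enumerate}
\item There is a unique subvariety $f_\sharp Z\subsetneq X'$ such that $f$ maps $E_Z$ dominantly to $E_{f_\sharp Z}$. It is coisotropic and has the same dimension as $Z$. If $Z\not\subset\Ind(f)$, it is the strict transform of $Z$.
\item The construction is compatible with composition, and $f_\sharp Z$ is algebraically coisotropic if and only if $Z$ is.
\item If $f$ is birational, then $f_\sharp$ is a bijection between the coisotropic subvarieties of $X$ and those of $X'$. Moreover, $Z\subset \Ind(f)$ if and only if $f_\sharp Z\subset\Ind(f^{-1})$.
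\item If $f$ is birational, then $Z$ and $f_\sharp Z$ are stably birational. If they are algebraically coisotropic, their spaces of leaves are birational, and corresponding general leaves are stably birational.
\end{enumerate}
\end{maintheorem}

We call $f_\sharp Z$ the \emph{coisotropic transform} of $Z$. For Lagrangian subvarieties and Mukai flops, a transform of this kind was studied by Leung under the name of Legendre transformation \cite{Leu}. Theorem \ref{A} requires no factorization of $f$ and no local model for it.

Our second result is not specific to HK manifolds. Two smooth projective varieties $Y,Y'$ are \emph{$K$-equivalent} if there are a smooth projective variety $W$ and birational morphisms $p\colon W\to Y$ and $p'\colon W\to Y'$ with $K_{W/Y}=K_{W/Y'}$. Any birational map between smooth projective varieties with trivial canonical bundle is a $K$-equivalence.

\begin{maintheorem}\label{B}
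Let $Y\xleftarrow{p}W\xrightarrow{p'}Y'$ be a $K$-equivalence. Then
\[
\dim O_{p(w)}=\dim O_{p'(w)}\qquad\text{for every } w\in W.
\]
For every $i$, the induced isomorphism $\CH_0(Y)\cong\CH_0(Y')$ identifies $S_i\CH_0(Y)$ with $S_i\CH_0(Y')$, and $\dim S_iY=\dim S_iY'$.
\end{maintheorem}

\begin{Corstar}
A birational map $f\colon X\dashrightarrow X'$ of projective HK manifolds preserves Voisin's filtration. For $1\leq i\leq n$, the map $f_\sharp$ is a bijection between the subvarieties of codimension $i$ contained in $S_iX$ and those contained in $S_iX'$. If $f$ is only dominant and generically finite, Voisin's conjecture for $X$ implies Voisin's conjecture for $X'$.
\end{Corstar}

The first assertion was proved by Li and Zhang for moduli spaces of Bridgeland stable objects on a K3 surface, using the description of their birational models by wall-crossing \cite[Corollary 3.3]{LZ}. Vial constructed another filtration from the birational motive of $X$, and conjectured that it agrees with Voisin's \cite{Via}. The corollary confirms the birational invariance that this comparison predicts.

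\begin{Remstar}
Both proofs are short. They rest on the standard fact that the codimension of a subvariety of a smooth variety is the smallest log discrepancy of a divisor centered on it. The use of valuations to follow subvarieties between crepant models is familiar from the McKay correspondence \cite{IR,Rei}. What we add is that the rank of $\sigma$ and the class in $\CH_0$ can be read on the same valuations. We do not prove Voisin's conjecture itself.
\end{Remstar}

\subsection*{Organization of the paper}
\begin{enumerate}
\item Section \ref{S1} collects the background material.
\item Section \ref{S2} constructs the coisotropic transform and proves Theorem \ref{A}.
\item Section \ref{S3} proves Theorem \ref{B} and the corollary.
\item Section \ref{S4} gives applications to asymptotic base loci.
\item Section \ref{S5} contains examples, and Section \ref{S6} two questions.
\end{enumerate}

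\section{Preliminaries}\label{S1}

We work over $\C$, and subvarieties are closed and irreducible. The letter $Y$ denotes a smooth projective variety, and $X$ a projective HK manifold of dimension $2n$. We write $\Irr(T)$ for the set of irreducible components of a closed subset $T$.

\subsection{Divisors over a variety}
A \emph{divisor over $Y$} is a prime divisor $E$ on a smooth projective variety $W$ endowed with a birational morphism $p\colon W\to Y$. Two such divisors are identified if they define the same valuation $\ord_E$ of $\C(Y)$. The \emph{center} and the \emph{log discrepancy} of $E$ are
\[
c_Y(E):=p(E),\qquad A_Y(E):=1+\ord_E K_{W/Y}.
\]
Here and below, $K_{W/Y}$ is the effective divisor defined by the Jacobian determinant. If $Z\subsetneq Y$ has codimension $c$, then $A_Y(E_Z)=c$, and $E_Z$ is birational to $Z\times\PP^{c-1}$ over $Z$.

We include a proof of the following well-known lemma, since its equality case is essential for us.

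\begin{Lem}\label{codim}
Let $p\colon W\to Y$ be a surjective, generically finite morphism of smooth projective varieties. Let $E\subset W$ be a prime divisor, and put $Z=p(E)$. Then
\[
1+\ord_EK_{W/Y}\geq\codim Z.
\]
If $p$ is birational, equality holds if and only if $E=E_Z$.
\end{Lem}

\begin{proof}
Put $c=\codim Z$. Choose a general point $w\in E$ and a local equation $t$ of $E$ at $w$. Choose coordinates $y_1,\dots,y_d$ at $p(w)$ with $Z=\{y_1=\dots=y_c=0\}$. For $j\leq c$ we have $p^*y_j=tu_j$ with $u_j$ regular, hence $p^*dy_j=t\,du_j+u_j\,dt$. Since $dt\wedge dt=0$, the form $p^*(dy_1\wedge\dots\wedge dy_d)$ is divisible by $t^{c-1}$. This proves the inequality. Note that the argument is local.

Suppose that $p$ is birational and $A_Y(E)=c$. If $c=1$, then $E$ is the strict transform of $Z$. Otherwise, let $Y_1$ be the blow-up of $Y\setminus\mathrm{Sing}(Z)$ along $Z\setminus \mathrm{Sing}(Z)$. The center of $E$ on $Y_1$ is contained in $E_Z$, and
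\[
c=A_Y(E)=A_{Y_1}(E)+(c-1)\ord_E(E_Z).
\]
Thus $A_{Y_1}(E)=1$. By the inequality, the center of $E$ on $Y_1$ is a divisor, so $E=E_Z$. The converse was noted above.
\end{proof}

Let $f\colon Y\dashrightarrow Y'$ be dominant and generically finite, and let $E$ be a divisor over $Y$. The restriction of $\ord_E$ to $\C(Y')$ is a discrete valuation whose residue field has transcendence degree $\dim Y'-1$. By Zariski's theorem \cite[Lemma 2.45]{KM}, it equals $e\cdot\ord_{E'}$ for a unique divisor $E'$ over $Y'$ and an integer $e\geq1$. On models containing $E$ and $E'$, the map $f$ is defined at the generic point of $E$. It has ramification index $e$ there, and induces a dominant, generically finite map $E\dashrightarrow E'$. We call $E'$ the \emph{image} of $E$.

\subsection{Zero-cycles}
The sets $O_y$ and $S_iY$ are countable unions of subvarieties of $Y$. The dimension of such a set is the largest dimension of a subvariety contained in it. If $p\colon W\to Y$ is a birational morphism of smooth projective varieties, then $p_*\colon\CH_0(W)\to\CH_0(Y)$ is an isomorphism \cite[Example 16.1.11]{Ful}. Our arguments work equally with integral and with rational coefficients.

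\subsection{Birational maps and base loci}
Let $f\colon X\dashrightarrow X'$ be a dominant rational map of projective HK manifolds of the same dimension. The form $f^*\sigma'$ extends to a nonzero holomorphic form on $X$, and we normalize so that $f^*\sigma'=\sigma$. In particular, $f$ is \'etale wherever it is defined. If $f$ is birational, it therefore restricts to an isomorphism
\begin{equation}\label{iso}
X\setminus\Ind(f)\cong X'\setminus\Ind(f^{-1}).
\end{equation}
For birational $f$, the components of $\Ind(f)$ are coisotropic \cite[Introduction, Corollary]{DR}.

The stable base locus $\B(D)$ of an $\R$-divisor $D$ is the intersection of the supports of all effective $\R$-divisors that are $\R$-linearly equivalent to $D$. The restricted and augmented base loci are
\[
\B_-(D)=\bigcup_A\B(D+A),\qquad \B_+(D)=\bigcap_A\B(D-A),
\]
where $A$ ranges over the ample $\R$-divisors \cite{ELMNP}.

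We write $\overline{\mathrm{Mov}}(X)$ for the closed movable cone. There is a countable family of hyperplanes, called walls, which miss the ample cone and have the following property. Every class in the interior of $\overline{\mathrm{Mov}}(X)$ lying on no wall is the pull-back of an ample class on a birational HK model of $X$ (see \cite[Section 5]{Mar}).

\section{The Coisotropic Transform}\label{S2}

We first characterize the divisors $E_Z$ with $Z$ coisotropic in a way that does not refer to the model $X$.

\begin{Def}
Let $E\subset W\xrightarrow{p}X$ be a divisor over $X$. We denote by $2r(E)$ the rank of the $2$-form $(p^*\sigma)|_E$ at a general point of $E$.
\end{Def}

Since $\sigma^n$ vanishes nowhere on $X$, we have
\begin{equation}\label{disc}
A_X(E)=1+\ord_E(p^*\sigma^n).
\end{equation}
Thus both $A_X(E)$ and $r(E)$ depend only on the valuation $\ord_E$ and on $\sigma$, viewed as a $2$-form on the function field.

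\begin{Prop}\label{key}
Every divisor $E$ over $X$ satisfies
\[
A_X(E)+r(E)\geq n.
\]
Equality holds if and only if $E=E_Z$ for a coisotropic subvariety $Z$. In that case $\codim Z=A_X(E)$.
\end{Prop}

\begin{proof}
Put $Z=c_X(E)$ and $c=\codim Z$. The morphism $E\to Z$ is generically smooth, so $\sigma|_Z$ also has generic rank $2r(E)$. At a general point $z\in Z$, the kernel of $\sigma|_Z$ is $T_zZ\cap (T_zZ)^{\perp}$, which has dimension at most $c$. Hence $2r(E)\geq 2n-2c$. Together with Lemma \ref{codim}, this gives
\[
n-r(E)\leq c\leq A_X(E).
\]
The first inequality is an equality exactly when $Z$ is coisotropic. The second is an equality exactly when $E=E_Z$.
\end{proof}

\begin{Lem}\label{image}
Let $f\colon X\dashrightarrow X'$ be as in Theorem \ref{A}. Let $E$ be a divisor over $X$, with image $E'$ and ramification index $e$. Then
\[
A_X(E)=e\,A_{X'}(E'),\qquad r(E)=r(E').
\]
\end{Lem}

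\begin{proof}
Choose models containing $E$ and $E'$. In suitable analytic coordinates at a general point of $E$, the map $f$ is $(t,u)\mapsto(t^e,u)$. So a top-degree form of order $a-1$ along $E'$ pulls back to a form of order $ea-1$ along $E$. Applying this to $\sigma'^n$ and using \eqref{disc} gives the first equality. The second holds because $E\dashrightarrow E'$ is generically \'etale and compatible with the restrictions of the $2$-forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Put $c=\codim Z\geq1$, and let $E'$ be the image of $E_Z$. By Proposition \ref{key} and Lemma \ref{image},
\[
c=A_X(E_Z)=e\,A_{X'}(E')\geq e\,(n-r(E'))=e\,(n-r(E_Z))=ec.
\]
Therefore $e=1$ and $A_{X'}(E')=n-r(E')=c$. By Proposition \ref{key}, $E'=E_{Z'}$ for a coisotropic subvariety $Z'\subset X'$ of codimension $c$. We set $f_\sharp Z:=Z'$. It is unique because it is the center of $E'$. If $f$ is defined at the generic point of $Z$, this center is the closure of the image of $Z$.

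(2) Restriction of valuations is compatible with composition, hence so is $f_\sharp$.

The kernel of $\sigma|_{E_Z}$ is the inverse image of the kernel of $\sigma|_Z$ under $E_Z\to Z$. The general fiber of this map is a projective space. So the foliation on $E_Z$ has algebraic leaves if and only if the foliation on $Z$ does. The same holds for $E_{Z'}\to Z'$. Finally, the foliation on $E_Z$ is the pull-back of the foliation on $E_{Z'}$ under a dominant, generically finite map. Thus one has algebraic leaves if and only if the other does.

(3) By (2), the map $(f^{-1})_\sharp$ is inverse to $f_\sharp$. The assertion about indeterminacy loci follows from (1) and \eqref{iso}.

(4) We now have $E_Z=E_{Z'}$, so $Z\times\PP^{c-1}$ is birational to $Z'\times\PP^{c-1}$. In the algebraically coisotropic case, the proof of (2) identifies both spaces of leaves with the space of leaves of $E_Z$, up to birational equivalence. A general leaf of $E_Z$ is birational both to $F\times\PP^{c-1}$ and to $F'\times\PP^{c-1}$, where $F\subset Z$ and $F'\subset Z'$ are the corresponding leaves.
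\end{proof}

In particular, the group $\mathrm{Bir}(X)$ acts on the set of coisotropic subvarieties of $X$ of any given dimension.

\section{Birational Invariance of the Voisin Filtration}\label{S3}

Theorem \ref{B} follows from a one-sided statement, which also applies to maps of higher degree.

\begin{Prop}\label{orbit}
Let $p\colon W\to Y$ and $p'\colon W\to Y'$ be surjective morphisms of smooth projective varieties, with $p$ birational and $p'$ generically finite. Assume that $K_{W/Y'}\leq K_{W/Y}$. Then
\[
\dim O_{p'(w)}\geq\dim O_{p(w)}\qquad\text{for every } w\in W,
\]
and $\dim S_iY'\geq \dim S_iY$ for every $i$.
\end{Prop}

\begin{proof}
Replacing $W$ by a higher smooth birational model adds the same divisor to $K_{W/Y}$ and to $K_{W/Y'}$. Every point of $W$ lifts to such a model. We may therefore make such replacements freely.

We claim that, for every subvariety $Z\subset Y$, after such a replacement there is a subvariety $E\subset W$ with
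\begin{equation}\label{lift}
p(E)=Z,\qquad \dim p'(E)\geq\dim Z.
\end{equation}
If $Z=Y$, take $E=W$. Otherwise, choose $W$ containing $E=E_Z$. Lemma \ref{codim}, applied to $p'$, gives
\[
\codim p'(E)\leq 1+\ord_EK_{W/Y'}\leq 1+\ord_EK_{W/Y}=\codim Z,
\]
which proves the claim.

Fix $w\in W$, and apply \eqref{lift} to a subvariety $Z\subset O_{p(w)}$ of maximal dimension. For every $x\in E$ we have $p_*[x]=p_*[w]$. Since $p_*$ is injective on $\CH_0$, we get $[x]=[w]$, and hence $[p'(x)]=[p'(w)]$. Thus $p'(E)\subset O_{p'(w)}$, and the first inequality follows.

Now apply \eqref{lift} to a subvariety $Z\subset S_iY$. The first inequality, applied to each point of $E$, gives $p'(E)\subset S_iY'$. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{orbit} applies in both directions and gives the equalities of dimensions. In particular,
\[
p^{-1}(S_iY)=p'^{-1}(S_iY').
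\]
Let $G_i\subset\CH_0(W)$ be the subgroup generated by the points of this set. As $p$ and $p'$ are surjective, we have $p_*G_i=S_i\CH_0(Y)$ and $p'_*G_i=S_i\CH_0(Y')$. Hence $p'_*\circ (p_*)^{-1}$ identifies the two filtrations.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $f\colon X\dashrightarrow X'$ be dominant and generically finite, and let $X\xleftarrow{p}W\xrightarrow{p'}X'$ be a resolution of $f$. Both $K_{W/X}$ and $K_{W/X'}$ are the divisor of $p^*\sigma^n=p'^*\sigma'^n$. So Proposition \ref{orbit} applies, and Theorem \ref{B} applies when $f$ is birational.

Let $Z\subset S_iX$ have codimension $i$. It is coisotropic by \cite[Theorem 1.3]{Voi}. Choose $W$ containing $E_Z$. Then $f_\sharp Z=p'(E_Z)$ has codimension $i$ by Theorem \ref{A}, and is contained in $S_iX'$ by Proposition \ref{orbit}. One always has $\dim S_iX'\leq 2n-i$ \cite[Section 1]{Voi}, so Voisin's conjecture passes from $X$ to $X'$. If $f$ is birational, the same argument for $f^{-1}$ gives the bijection.
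\end{proof}

\section{Applications to Asymptotic Base Loci}\label{S4}

In \cite{DR}, the base loci of a big divisor are computed by following rational curves through a finite minimal model program. For a class on the boundary of the big cone, infinitely many flops may be needed, and a flopping locus may lie inside the loci created earlier. The coisotropic transform brings each of these loci back to $X$.

\subsection{The restricted base locus of a movable class}
Let $f\colon X\dashrightarrow X'$ be a birational map of projective HK manifolds, and let $E$ be a divisor over $X$. Choose a resolution $X\xleftarrow{p}W\xrightarrow{p'}X'$ containing $E$, and put
\[
m_E(f,D):=\ord_E(p^*D-p'^*f_*D).
\]
This is a linear function of the class of the $\R$-divisor $D$, and
\begin{equation}\label{cocycle}
m_E(g\circ f,D)=m_E(f,D)+m_E(g,f_*D).
\end{equation}

\begin{Lem}\label{mult}
Suppose that $f_*D$ is ample. Then $\B(D)=\Ind(f)$. Moreover, $m_E(f,D)\geq0$, with strict inequality if and only if $c_X(E)\subset\Ind(f)$.
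\end{Lem}

\begin{proof}
Assume first that $f_*D$ is very ample. Since $f$ is an isomorphism in codimension one, it is the map defined by $|D|$, and the base locus of $|D|$ is $\Ind(f)$. The divisor $p^*D-p'^*f_*D$ is the fixed part of $|p^*D|$, and its support is $p^{-1}(\Ind(f))$. This proves the assertion about $m_E$ in this case.

In general, $f_*D$ is a positive combination of very ample classes. By linearity we obtain the assertion about $m_E$, and also the inclusion $\B(D)\subset\Ind(f)$. Conversely, every effective $G\sim_\R D$ satisfies $\ord_E(p^*G)\geq m_E(f,D)$. Taking $E=E_Z$ for each $Z\in\Irr(\Ind(f))$ shows that the support of $G$ contains $\Ind(f)$.
\end{proof}

Let $D\in\overline{\mathrm{Mov}}(X)$, let $A$ be ample, and put $D_t=(1-t)D+tA$. For $0<t\leq1$, the class $D_t$ lies in the interior of the movable cone, and each wall contains $D_t$ for at most one $t$. Hence we can choose a decreasing sequence $1=t_0>t_1>\cdots$ tending to $0$, and birational maps $f_i\colon X\dashrightarrow X_i$ to projective HK manifolds, such that $f_0=\mathrm{id}$ and $(f_i)_*D_{t_i}$ is ample. Put
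\[
\varphi_i=f_{i+1}\circ f_i^{-1}\colon X_i\dashrightarrow X_{i+1}.
\]

\begin{Thm}\label{restricted}
For any such choice,
\[
\B_-(D)=\bigcup_{i\geq0}\ \bigcup_{Z\in\Irr(\Ind(\varphi_i))}(f_i^{-1})_\sharp Z.
\]
\end{Thm}

\begin{proof}
By the definition of $\B_-$ and Lemma \ref{mult},
\[
\B_-(D)=\bigcup_i\B(D_{t_i})=\bigcup_i\Ind(f_i).
\]
Let $x\in\B_-(D)$, and let $i$ be minimal with $x\in\Ind(f_{i+1})$. By \eqref{iso}, $f_i$ is an isomorphism near $x$. So $f_i(x)$ lies on some $Z\in\Irr(\Ind(\varphi_i))$. Then $x$ lies on the strict transform of $Z$, which is $(f_i^{-1})_\sharp Z$.

Conversely, let $Z\in\Irr(\Ind(\varphi_i))$, and put $E=E_Z$. Consider the affine functions
\[
\mu_j(t)=m_E(\varphi_j,(f_j)_*D_t).
\]
Lemma \ref{mult}, applied to $\varphi_j$ and to $\varphi_j^{-1}$, gives $\mu_j(t_{j+1})\geq0\geq\mu_j(t_j)$. Hence $\mu_j(t)\geq 0$ for all $t\leq t_{j+1}$. The same lemma gives $\mu_i(t_{i+1})>0$. By \eqref{cocycle},
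\[
m_E(f_{i+1},D_{t_{i+1}})=\sum_{j\leq i}\mu_j(t_{i+1})>0.
\]
Therefore $(f_i^{-1})_\sharp Z=c_X(E)\subset\Ind(f_{i+1})\subset\B_-(D)$.
\end{proof}

For eigenvectors of a birational self-map, the restricted base locus becomes a finite union of half-orbits.

\begin{Cor}\label{dyn}
Let $g\in\mathrm{Bir}(X)$, and let $D_\pm\in\overline{\mathrm{Mov}}(X)$ satisfy $g^*D_\pm=\lambda^{\pm1}D_\pm$ with $\lambda>1$. Assume that $D_++D_-$ is ample, and let $Z_1,\dots,Z_k$ be the components of $\Ind(g)$. Then
\[
\B_-(D_+)=\bigcup_{j=1}^k\bigcup_{i\leq0}g^i_\sharp Z_j.
\]
If $\dim X=4$, the following are equivalent:
\begin{enumerate}
\item $\B_-(D_+)$ is Zariski closed;
\item $\B_-(D_-)$ is Zariski closed;
\item every $Z_j$ is periodic under $g_\sharp$.
\end{enumerate}
When they hold, $\B_-(D_+)=\B_-(D_-)$.
\end{Cor}

\begin{proof}
With $A=D_++D_-$, we have
\[
\lambda^{-i}(g^i)^*A=(1-\lambda^{-2i})D_++\lambda^{-2i}A.
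\]
The formula is thus Theorem \ref{restricted} with $t_i=\lambda^{-2i}$ and $f_i=g^i$.

Suppose that $\dim X=4$. The components of $\Ind(g^{\pm1})$ are coisotropic of codimension at least two, so they are Lagrangian surfaces. By Theorem \ref{A}(3), the components of $\Ind(g^{-1})$ are the surfaces $g_\sharp Z_j$. The formula for $g^{-1}$ then reads
\[
\B_-(D_-)=\bigcup_{j=1}^k\bigcup_{i\geq1}g^i_\sharp Z_j.
\]
A countable union of distinct complex surfaces is Zariski closed if and only if it is finite. A half-orbit of a bijection is finite if and only if it is periodic, and it is then the whole orbit. All the assertions follow.
\end{proof}

\subsection{Uniruledness}
The irreducible components of $\B_+(D)$ are uniruled for big $D$ \cite{Tak,BBP}. The subvarieties in Theorem \ref{restricted} need not be components, but they share this property.

\begin{Prop}
Let $D$ be a big $\R$-divisor on $X$. Every coisotropic subvariety $Z\subset\B_+(D)$ is uniruled.
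\end{Prop}

\begin{proof}
By \cite[Section 2]{DR}, $\B_+(D)$ is the locus where a certain finite sequence of flops of HK manifolds, followed by a birational contraction, is not a local isomorphism. Follow $Z$ up to the first step that is not an isomorphism at its generic point. We may thus assume that $Z$ lies in the exceptional locus of a projective birational morphism $\pi\colon X\to\overline X$ onto a normal variety.

We use the following facts from \cite[Section 2]{Kal}. The variety $\overline X$ has a finite stratification by smooth symplectic varieties $(S,\sigma_S)$. On the smooth locus of any subvariety of $\pi^{-1}(S)$, the form $\sigma$ agrees with $\pi^*\sigma_S$. If $\dim S=2s$, the fibers over $S$ have dimension at most $n-s$.

Let $S$ be the stratum containing the generic point of $\pi(Z)$, so that $s<n$. Put $c=\codim Z$, and let $d$ be the dimension of the general fiber of $Z\to\pi(Z)$. The form $\sigma_S$ has generic rank $2n-2c$ on $\pi(Z)$, which has dimension $2n-c-d$. Its kernel there has dimension $c-d$, and this is at most the codimension of $\pi(Z)$ in $\overline S$. Thus
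\[
c-d\leq 2s-(2n-c-d),
\]
that is, $d\geq n-s$. So $d=n-s>0$, and every component $F$ of a general fiber of $Z\to\pi(Z)$ is an irreducible component of a fiber of $\pi$.

Since $\overline X$ has canonical singularities, the fibers of $\pi$ are rationally chain connected \cite[Corollary 1.5]{HM}. A general point of $F$ lies on no other component of its fiber, so it lies on a rational curve contained in $F$. Hence $Z$ is uniruled.
\end{proof}

\section{Examples}\label{S5}

\subsection{Mukai flops}
Let $n\geq 2$, and let $f\colon X\dashrightarrow X'$ be the Mukai flop of $P\cong\PP^n$, with $X'$ projective. The blow-up of $X$ along $P$ is also the blow-up of $X'$ along the dual space $P^\vee$. Its exceptional divisor is the incidence variety in $P\times P^\vee$. Hence $f_\sharp P=P^\vee$.

The coisotropy assumption in Theorem \ref{A} cannot be dropped. For a point $x\in P$, the center of $E_x$ on the blow-up is the whole fiber over $x$. Its center on $X'$ is therefore the hyperplane of $P^\vee$ dual to $x$, which has dimension $n-1>0$.

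\subsection{A map of degree two}
Let $X$ be a projective K3 surface with a symplectic involution, and let $f\colon X\dashrightarrow X'$ be the map to the minimal resolution of the quotient. Let $x$ be a fixed point and $R\subset X'$ the corresponding exceptional curve. The only divisor over $X$ with image $R$ is $E_x$. Its ramification index is $2$, in agreement with Lemma \ref{image}. So $R$ is not of the form $f_\sharp Z$, and $f_\sharp$ need not be surjective when $f$ is not birational.

\subsection{The example of Hassett and Tschinkel}
Let $X$ be the variety of lines of a very general cubic fourfold containing a smooth cubic scroll \cite{HT}. It has Picard number two and a birational self-map $g$ of infinite order. The eigenvectors $D_\pm$ of $g^*$ span the boundary rays of the pseudo-effective cone, and can be scaled so that $D_++D_-$ is ample.

Denisi and R\'ios Ortiz computed that $\B_-(D_+)$ and $\B_-(D_-)$ are both the union of the same three surfaces $P$, $P^\vee$ and $S$ \cite[Section 7.1]{DR}. Corollary \ref{dyn} shows that this equality is forced once one of the two loci is closed. It also shows that $g_\sharp$ permutes the three surfaces.

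\section{Final Remarks and Some Questions}\label{S6}

\subsection{Can Voisin's conjecture be approached through valuations?}
Fix $1\leq i\leq n$. The equality $\dim S_iX=2n-i$ holds if and only if there is a divisor $E$ over $X$ with the following two properties: $A_X(E)=i$, and $E$ has a rational fibration whose general fiber has dimension $2i-1$ and maps into a single orbit.

Indeed, if $Z\subset S_iX$ has codimension $i$, then $E_Z$ has these properties by \cite[Theorem 1.3]{Voi}. Conversely, suppose $E$ is given. By Mumford's theorem on zero-cycles, the fibers lie in the kernel of $\sigma|_E$, so $r(E)\leq n-i$. Proposition \ref{key} gives $E=E_Z$ with $Z$ coisotropic of codimension $i$. The fibers are then the leaves of $E_Z$. Their images are the $i$-dimensional leaves of $Z$, so $Z\subset S_iX$.

\begin{Ques}
Can such divisors be constructed directly when $X$ has Picard number one?
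\end{Ques}

\subsection{Is the coisotropic transform birational?}
Theorem \ref{A} only shows that $Z$ and $f_\sharp Z$ are stably birational.

\begin{Ques}
If $f$ is a birational map of projective HK manifolds, is $f_\sharp Z$ birational to $Z$ for every coisotropic subvariety $Z$?
\end{Ques}

\end{document}
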